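# A short proof that the LLT vertex model is integrable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corteel, Gitlin, Keating and Meza proved that every coinversion LLT polynomial is the partition function of a Yang–Baxter integrable vertex model. We give a short, self-contained proof of this theorem, with the same weights and for any number of colors. Each side of the Yang–Baxter equation is the value of a linear functional on a product of one-variable polynomials. A two-term recurrence turns one side into the other, one factor at a time.

## 1. Introduction

The polynomials of Lascoux, Leclerc and Thibon [LLT] are $t$-deformations of products of skew Schur polynomials. The main theorem of Corteel, Gitlin, Keating and Meza [CGKM, Theorem 1.1] realizes them as partition functions of an integrable vertex model. It consists of a partition function formula (their Theorem 3.4) and a Yang–Baxter equation (their Theorem 4.1). Nearly all the difficulty is in the latter.

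**Previous proofs.**

* The original proof [CGKM, Appendix A] encodes boundary conditions as words in a fourteen-letter alphabet. Sixteen lemmas reduce these words to two families and evaluate them by a $t$-binomial summation.
* Aggarwal, Borodin and Wheeler [ABW] independently obtain the model from a much more general one. They fuse the fundamental $R$-matrix of $U_q(\widehat{\mathfrak{sl}}(1|k))$, compute the fused weights, continue them analytically, and take limits. The supersymmetric extension of Gitlin and Keating [GK] is also a degeneration of these weights.
* Curran, Frechette, Yost-Wolff, Zhang and Zhang [CFYZZ] prove a Yang–Baxter equation for a ribbon lattice model, using the fact that only one strand can change at each vertex. That model generates the spin version of the LLT polynomials. Passing to the coinversion version uses the Stanton–White correspondence and a comparison of the two statistics.

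**What is new.** We give a direct proof of the Yang–Baxter equation (Section 3). After a common monomial is removed, the whole equation follows from the recurrence

$$
m_p+m_{p+1}=z^{-1}t^p\,m_p
\qquad\text{for}\qquad
m_p=\prod_{r=0}^{p-1}\bigl(z^{-1}t^r-1\bigr).
\tag{1}
$$

The proof needs no fusion, limits, word reductions, summation theorems or change of model. It assumes no other Yang–Baxter equation, not even the one-color case. Its only case distinction is whether a step of a walk is $+1$, $-1$ or $0$.

Section 4 proves the partition function formula. It uses the classical bijection between tableaux and paths [St, §7.16], as [CGKM] does, with one inequality in place of their nine cases.

**Other credit.** The bilinear form $\varphi$ below is used to write these weights in [ABW, GK]. Treating one color at a time is in the spirit of the monochrome vertices of [BBBG] and the ribbon vertices of [CFYZZ]. Encoding a sequence by a linear functional is the classical umbral method [Ro]. No result from these works is needed below.

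## 2. The theorem

### Weights

Fix the number of colors $k$, and let $E=\{0,1\}^k$. For $A,B\in\mathbb Z^k$ put

$$
|A|=\sum_i A_i,\qquad \varphi(A,B)=\sum_{i<j}A_iB_j .
$$

Thus $|A|$ is a signed sum and $\varphi$ is bilinear. Inequalities between vectors are coordinatewise, and $\mathbf 1=(1,\dots,1)$.

A face has labels $I,J,K,M\in E$ on its bottom, left, top and right edges, respectively. Its weight is

$$
L_x(I,J;K,M)=x^{|M|}\,t^{\varphi(M,\,I+J)}
\quad\text{if } I+J=K+M\le\mathbf 1,
\tag{2}
$$

and is zero otherwise.

A crossing has labels $I,J,K,M\in E$ on its southwest, northwest, northeast and southeast edges, respectively. Its weight is zero unless $J-K=M-I=P$ for some $P\in E$. In that case

$$
R_z(I,J;K,M)=\prod_{i=1}^k\bigl(zt^{-\delta_i}\bigr)^{K_i}\bigl(1-zt^{-\delta_i}\bigr)^{P_i},
\qquad \delta_i=\sum_{j>i}P_j .
\tag{3}
$$

These are exactly the weights of [CGKM].

### LLT polynomials

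Let $\boldsymbol\beta/\boldsymbol\gamma=(\beta^{(1)}/\gamma^{(1)},\dots,\beta^{(k)}/\gamma^{(k)})$ be a tuple of skew partitions. The partitions $\beta^{(i)}$ and $\gamma^{(i)}$ have the same number $\ell_i$ of parts. Zero parts are allowed and are counted.

A *row* is a pair $\rho=(i,r)$ with $1\le r\le \ell_i$, and its *color* is $i$. Put

$$
a_\rho=\gamma^{(i)}_r-r+1,\qquad b_\rho=\beta^{(i)}_r-r+1 .
$$

The content of a cell is its column index minus its row index. The cells of $\rho$ therefore have the contents $c$ with $a_\rho\le c<b_\rho$.

Let $T$ be a tuple of semistandard tableaux of shape $\boldsymbol\beta/\boldsymbol\gamma$ with entries in $\{1,\dots,n\}$. Write $T_\rho(c)$ for the entry of content $c$ in row $\rho$, and set

$$
T_\rho(a_\rho-1)=0,\qquad T_\rho(b_\rho)=\infty .
$$

A *coinversion triple* is specified by a cell, of content $c$ in a row $\rho$, and a row $\sigma$ of larger color, such that

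$$
a_\sigma\le c\le b_\sigma
\qquad\text{and}\qquad
T_\sigma(c-1)\le T_\rho(c)\le T_\sigma(c).
\tag{4}
$$

Let $\operatorname{coinv}(T)$ be the number of coinversion triples, and let $x^T$ be the product of $x_{T_\rho(c)}$ over all cells. The *coinversion LLT polynomial* is

$$
\mathcal L_{\boldsymbol\beta/\boldsymbol\gamma}(x_1,\dots,x_n;t)=\sum_T t^{\operatorname{coinv}(T)}x^T .
$$

### The lattice

Take the rectangle of faces $(c,v)$ with columns $\min_\rho a_\rho\le c\le\max_\rho b_\rho$ and levels $1\le v\le n$, counted upward. Faces at level $v$ have weights $L_{x_v}$. The boundary labels are as follows.

* The left and right labels are zero.
* The bottom label of column $c$ has $i$-th coordinate $1$ exactly when $c=a_\rho$ for a row $\rho$ of color $i$.
* The top labels are defined in the same way using $b_\rho$.

The partition function $\mathcal Z_{\boldsymbol\beta/\boldsymbol\gamma}$ is the sum, over all labelings of the internal edges by elements of $E$, of the product of the face weights.

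**Theorem** (Corteel–Gitlin–Keating–Meza).

**(a)** *Let $z=y/x$. For all $I_1,I_2,I_3,J_1,J_2,J_3\in E$,*

$$
\begin{aligned}
&\sum_{K_1,K_2,K_3\in E} R_z(I_2,I_1;K_2,K_1)\,L_x(I_3,K_1;K_3,J_1)\,L_y(K_3,K_2;J_3,J_2)\\
&\quad=\sum_{M_1,M_2,M_3\in E} R_z(M_2,M_1;J_2,J_1)\,L_x(M_3,I_1;J_3,M_1)\,L_y(I_3,I_2;M_3,M_2).
\end{aligned}
\tag{YB}
$$

**(b)** *For every tuple of skew partitions and every $n\ge1$,*

$$
\mathcal Z_{\boldsymbol\beta/\boldsymbol\gamma}(x_1,\dots,x_n;t)=\mathcal L_{\boldsymbol\beta/\boldsymbol\gamma}(x_1,\dots,x_n;t).
$$

## 3. Proof of the Yang–Baxter equation

We work over $\mathbb F=\mathbb Q(x,y,t)$. In (3), the numbers $\delta_i$ with $P_i=1$ are $0,1,\dots,|P|-1$ in some order. Write $1-zt^{-\delta_i}=zt^{-\delta_i}(z^{-1}t^{\delta_i}-1)$ and use $K+P=J$. With $m_p$ as in (1), this gives

$$
R_z(I,J;K,M)=z^{|J|}\,t^{-\varphi(J,P)}\,m_{|P|}.
\tag{5}
$$

### Step 1. Write out the two sides

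Put

$$
A=I_1,\qquad B=J_1,\qquad U=I_2+I_3,\qquad V=J_2+J_3 .
$$

On either side of (YB), a nonzero term is determined by the vector $P\in E$ of its crossing. Indeed, conservation at the crossing and at the $x$-face forces

$$
\begin{aligned}
(K_1,K_2,K_3)&=(I_2+P,\ A-P,\ U+P-B),\\
(M_1,M_2,M_3)&=(J_2+P,\ B-P,\ V+P-A).
\end{aligned}
$$

Conservation at the $y$-face then reads $A+U=B+V$ on both sides.

The total incoming labels at the $x$-face and the $y$-face are $U+P$ and $V$ on the left side. On the right side they are $V+P$ and $U$. So both sides vanish unless $A+U=B+V$ and $U,V\le \mathbf 1$. Assume these conditions, and set

$$
\varepsilon=A-B=V-U .
$$

The nonzero terms are then indexed by the $P\in E$ satisfying

$$
\text{left: }\ P\le A,\ \ B\le U+P\le\mathbf 1;
\qquad\quad
\text{right: }\ P\le B,\ \ A\le V+P\le\mathbf 1 .
\tag{6}
$$

These conditions are coordinatewise. They define product sets $S=\prod_i S_i$ on the left and $S'=\prod_i S'_i$ on the right:

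| $\varepsilon_i$ | $i$-th coordinates | allowed values of $P_i$ |
|:-:|:-:|:-:|
| $+1$ | $A_i=V_i=1,\ B_i=U_i=0$ | $S_i=\{0,1\},\ S_i'=\{0\}$ |
| $-1$ | $A_i=V_i=0,\ B_i=U_i=1$ | $S_i=\{0\},\ S_i'=\{0,1\}$ |
| $0$ | $A_i=B_i,\ U_i=V_i$ | $S_i=S_i'$ |

Let $C=y^{|J_2|+|B|}\,t^{\varphi(J_2,V)+\varphi(B,U)}$, which does not depend on $P$. By (2), (5) and $zx=y$, the left term indexed by $P$ is

$$
z^{|A|}t^{-\varphi(A,P)}m_{|P|}\cdot x^{|B|}t^{\varphi(B,U+P)}\cdot y^{|J_2|}t^{\varphi(J_2,V)}
= C\,z^{|\varepsilon|}\,t^{-\varphi(\varepsilon,P)}\,m_{|P|}.
$$

The right term, in which $M_1=J_2+P$, is

$$
z^{|M_1|}t^{-\varphi(M_1,P)}m_{|P|}\cdot x^{|M_1|}t^{\varphi(M_1,V+P)}\cdot y^{|B-P|}t^{\varphi(B-P,U)}
= C\,t^{\varphi(P,\varepsilon)}\,m_{|P|}.
$$

After division by $Cz^{|\varepsilon|}$, equation (YB) becomes

$$
\sum_{P\in S}t^{-\varphi(\varepsilon,P)}\,m_{|P|}
= z^{-|\varepsilon|}\sum_{P\in S'}t^{\varphi(P,\varepsilon)}\,m_{|P|}.
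\tag{7}
$$

### Step 2. Telescope

For $h\in\mathbb Z$, define an $\mathbb F$-linear functional $\Lambda_h$ on $\mathbb F[s]$ by

$$
\Lambda_h(s^p)=z^{-h}\,t^{hp}\,m_p\qquad(p\ge0).
$$

Then

$$
\Lambda_h\bigl((1+t^{-h}s)\,F\bigr)=\Lambda_{h+1}(F)
\qquad\text{for all } F\in\mathbb F[s],
\tag{8}
$$

because for $F=s^p$ this is the recurrence (1) multiplied by $z^{-h}t^{hp}$.

Consider the walk $h_0=0$, $h_i=\varepsilon_1+\dots+\varepsilon_i$. We have

$$
|\varepsilon|=h_k,\qquad
\varphi(\varepsilon,P)=\sum_i P_i\,h_{i-1},\qquad
\varphi(P,\varepsilon)=h_k|P|-\sum_i P_i\,h_i .
$$

Hence (7) says exactly that

$$
\Lambda_{h_0}(f_1\cdots f_k)=\Lambda_{h_k}(g_1\cdots g_k),
\tag{9}
$$

where

$$
f_i=\sum_{e\in S_i}\bigl(t^{-h_{i-1}}s\bigr)^e,\qquad
g_i=\sum_{e\in S'_i}\bigl(t^{-h_i}s\bigr)^e .
$$

For every $i$ and every polynomial $F$,

$$
\Lambda_{h_{i-1}}(f_iF)=\Lambda_{h_i}(g_iF).
\tag{10}
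$$

This follows from the table:

* If $\varepsilon_i=1$, then $f_i=1+t^{-h_{i-1}}s$ and $g_i=1$. So (10) is (8) with $h=h_{i-1}$.
* If $\varepsilon_i=-1$, then $f_i=1$ and $g_i=1+t^{-h_i}s$. So (10) is (8) with $h=h_i$, read from right to left.
* If $\varepsilon_i=0$, then $h_{i-1}=h_i$ and $f_i=g_i$.

Applying (10) for $i=1,\dots,k$ gives

$$
\Lambda_{h_0}(f_1f_2\cdots f_k)=\Lambda_{h_1}(g_1f_2\cdots f_k)=\dots=\Lambda_{h_k}(g_1g_2\cdots g_k).
$$

This is (9), and part (a) is proved. ∎

**Example.** Take $I_1=J_2=(1,0,1)$, $I_2=J_1=(0,1,0)$ and $I_3=J_3=(0,0,0)$. Then $C=y^3t$ and the walk is $0,1,0,1$. The left side of (YB) has four terms, with sum $Cz(m_0+2m_1+m_2)$. The right side has two terms, with sum $C(m_0+tm_1)$. They agree because $z(m_0+m_1)=m_0$ and $z(m_1+m_2)=tm_1$.

## 4. Proof of the partition function formula

**The bijection.** By (2), a face has nonzero weight exactly when each color is either absent from it, or enters once and leaves once. A labeling of nonzero weight is therefore a family of up-right paths from the bottom boundary to the top, in which paths of the same color share no face.

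Disjoint paths keep their left-to-right order, and both $a_{(i,r)}$ and $b_{(i,r)}$ strictly decrease with $r$. So there is one path for each row $\rho$. It runs from the bottom of column $a_\rho$ to the top of column $b_\rho$.

For $a_\rho\le c<b_\rho$, let $T_\rho(c)$ be the level at which this path steps from column $c$ to column $c+1$. This identifies the possible paths with the weakly increasing fillings of row $\rho$. With the conventions $T_\rho(a_\rho-1)=0$ and $T_\rho(b_\rho)=\infty$, we have

$$
\text{path $\rho$ visits the face $(c,v)$}
\iff
a_\rho\le c\le b_\rho\ \text{ and }\ T_\rho(c-1)\le v\le T_\rho(c).
\tag{11}
$$

Consider consecutive rows $\rho=(i,r)$ and $\rho'=(i,r+1)$. The columns met by both paths are those with $a_\rho\le c\le b_{\rho'}$. Since $\rho'$ starts to the left of $\rho$, the paths are disjoint exactly when $\rho'$ lies strictly above $\rho$ in each of these columns. By (11), this means

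$$
T_\rho(c)<T_{\rho'}(c-1)\qquad(a_\rho\le c\le b_{\rho'}).
$$

These inequalities compare precisely the vertically adjacent cells of the two rows, so they express column strictness. They also make nonconsecutive paths of the same color disjoint, since a column met by two such paths is met by all those between them. Thus labelings of nonzero weight correspond bijectively to tuples $T$ of semistandard tableaux.

**The weight.** By (2), a rightward step out of the face $(c,v)$ contributes $x_v$, together with a factor $t$ for each path of larger color visiting that face.

The rightward steps correspond to the cells: the cell of content $c$ in row $\rho$ gives the step out of $(c,T_\rho(c))$. By (11), a path $\sigma$ visits this face exactly when (4) holds. The labeling therefore has weight $t^{\operatorname{coinv}(T)}x^T$. Summing over $T$ proves part (b), and completes the proof of the theorem. ∎
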